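\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Semi-geostrophic system as a transport equation]{Semi-geostrophic system with variable Coriolis parameter as a transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheng, Cullen and Feldman on local existence and uniqueness of $C^{k+2,\alpha}$ solutions of the periodic 2-D semi-geostrophic and semi-geostrophic shallow water systems with variable Coriolis parameter $f$. We rewrite each system as a forced transport equation for the logarithm of the potential vorticity in physical space, and solve it by the contraction principle. Uniqueness follows from one energy estimate. The proof covers all $k\ge1$ and requires $f\in C^{k+1,\alpha}$. An example shows that this regularity of $f$ cannot be lowered.
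\end{abstract}

\maketitle

\section{Introduction}

The semi-geostrophic (SG) equations describe motions of the atmosphere and the ocean in which rotation dominates inertia. If the Coriolis parameter $f$ is constant, a change to dual variables turns them into a continuity equation coupled with a Monge--Amp\`ere equation. This underlies the weak solutions of Benamou and Brenier \cite{BB}, Cullen and Gangbo \cite{CG}, and Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF}, as well as the smooth solutions of Loeper \cite{Loeper}. These works rely on the convexity principle of Cullen and Purser \cite{CP}.

On planetary scales $f$ varies, and the dual formulation is lost. Convexity is then replaced by positivity of a stability matrix; see Cullen, Douglas, Roulstone and Sewell \cite{CDRS}. Under this condition Cheng, Cullen and Feldman \cite{CCF} proved local existence and uniqueness in H\"older spaces on the torus. They discretize time in Lagrangian coordinates, find a diffeomorphism and a pressure at every step by two applications of the implicit function theorem, and pass to the limit. Silini \cite{Silini} later constructed solutions with $\nabla p_0\in H^k$, $k\ge4$, and smooth $f$, also on curved domains. His Eulerian argument combines regularization, time discretization, high order energy estimates and compactness. The preprint of Wilkinson \cite{Wilk} proposes a time-stepping scheme based on div-curl systems. The main theorems of these last two papers concern existence only.

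Here we prove the results of \cite{CCF} without approximating the equations. We take as the unknown the logarithm of the potential vorticity, which is essentially the determinant of the stability matrix. It is not conserved when $f$ varies, but it solves a transport equation whose velocity and source are as regular as the unknown itself. A single contraction argument solves this equation, and the maximum principle shows that the result is a solution of SG. We also correct the hypothesis on $f$ in the statements of \cite{CCF}; see Remark \ref{rem:f}.

Several ingredients are not new. Transporting potential vorticity and inverting it is a classical strategy. It is used in dual variables in \cite{Loeper}, and in physical variables, for other balance models, by \c{C}al\i k, Oliver and Vasylkevych \cite{COV}. In \cite{CCF} the determinant gives the a priori bounds for the discrete scheme (Section 6 there), the linearized Monge--Amp\`ere operator is inverted by the maximum principle (Section 5), and a Lagrangian form of our identity \eqref{matrix} enters the uniqueness proof (Section 9). The cancellation in our energy estimate is akin to the cofactor cancellation of \cite{Silini}. What we add is that the determinant obeys a closed equation, which can be solved directly and from which the full system can be recovered. No result of the papers above is used in the proofs.

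\section{The equations and the main results}\label{sec:results}

Let $\bT^2=\bR^2/\bZ^2$, let $f=f(x)>0$, and let $J(a_1,a_2)=(-a_2,a_1)$. The SG system for the pressure $p$, the velocity $\bu$ and the geostrophic wind $\bu_g$ is
\begin{align}
&\bu_g=f^{-1}J\nabla p,\qquad (\partial_t+\bu\cdot\nabla)\bu_g+\nabla p+fJ\bu=0,\label{mom}\\
&\nabla\cdot\bu=0.\label{div}
\end{align}
The SG shallow water system consists of \eqref{mom}, with the depth $h$ in place of $p$, and
\begin{equation}\label{mass}
\partial_th+\nabla\cdot(h\bu)=0.
\end{equation}

Fix $\alpha\in(0,1)$. All function spaces are over $\bT^2$, and $\|\cdot\|_{j,\alpha}$ is the norm of $C^{j,\alpha}$. We write $(D\bv)_{ij}=\partial_jv_i$ and $(a\otimes b)_{ij}=a_ib_j$. Matrices need not be symmetric, and inequalities between them refer to their quadratic forms. The space $L^\infty(0,T;C^{j,\alpha})$ consists of measurable functions of $(t,x)$ whose $C^{j,\alpha}$ norm in $x$ is essentially bounded. Such a function has its time derivative in the same space exactly when it is Lipschitz in $t$ with values in $C^{j,\alpha}$, up to a null set of times.

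\begin{thm}\label{thm:SG}
Let $k\ge1$ be an integer and let $f\in C^{k+1,\alpha}$ be positive. Suppose that $p_0\in C^{k+2,\alpha}$ has mean zero and that
\begin{equation}\label{convex0}
I+f^{-1}D(f^{-1}\nabla p_0)\ge c_0I\quad\text{for some }c_0>0.
\end{equation}
There is $T_0>0$, depending only on $\|p_0\|_{k+2,\alpha}$, $c_0$, $f$, $k$ and $\alpha$, such that \eqref{mom}, \eqref{div} has a solution on $[0,T_0]\times\bT^2$ with $p(0)=p_0$,
\begin{equation}\label{convex}
I+f^{-1}D(f^{-1}\nabla p)>0,\qquad\int_{\bT^2}p\,dx=0\qquad\text{at all times},
\end{equation}
and
\begin{equation}\label{reg}
\partial_t^mp\in L^\infty(0,T_0;C^{k+2-m,\alpha})\ \ (0\le m\le k+1),\qquad \bu\in L^\infty(0,T_0;C^{k,\alpha}).
\end{equation}
For every $T>0$, at most one solution on $[0,T]\times\bT^2$ with $p(0)=p_0$ satisfies \eqref{convex}, $p\in L^\infty(0,T;C^3)$ and $\partial_tp\in L^\infty(0,T;C^2)$.
\end{thm}

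\begin{thm}\label{thm:SW}
Let $k$ and $f$ be as above. Suppose that $h_0\in C^{k+2,\alpha}$ has mean one, satisfies \eqref{convex0}, and that $h_0\ge c_1>0$. Then the conclusions of Theorem \ref{thm:SG} hold for the shallow water system, with $h$ in place of $p$, with $T_0$ depending also on $c_1$, and with \eqref{convex} replaced by
\[
I+f^{-1}D(f^{-1}\nabla h)>0,\qquad h>0,\qquad\int_{\bT^2}h\,dx=1 .
\]
\end{thm}

The assumption on $f$ is optimal on the H\"older scale.

\begin{prop}\label{prop:sharp}
For each $k\ge1$ there are a positive $f$, lying in $C^{k+1,\beta}$ for all $\beta<\alpha$, and a smooth $p_0$ of mean zero satisfying \eqref{convex0}, such that no solution of \eqref{mom} with $p(0)=p_0$ has the regularity \eqref{reg} for any $T_0>0$. The same holds for the shallow water system with $h_0=1+p_0>0$.
\end{prop}

\begin{rem}\label{rem:f}
\textup{Theorems \ref{thm:SG} and \ref{thm:SW} correspond to Theorems 2.1 and 2.2 in the arXiv version of \cite{CCF}, where $k\ge2$. There $f$ is introduced as a smooth function, but the two statements list only $f\in C^{k,\alpha}$. By Proposition \ref{prop:sharp}, the claim \eqref{reg} is false under this literal hypothesis. All the other claims remain true under it. Indeed, if $k\ge2$ and $f\in C^{k,\alpha}$, our theorems with $k-1$ in place of $k$ give existence, the stated dependence of $T_0$, convexity, the normalization, and uniqueness in the same class, together with \eqref{reg} for $k-1$. If $f\in C^{k+1,\alpha}$, in particular if $f$ is smooth, they give every conclusion of \cite{CCF}.}
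\end{rem}

We now explain the method. Let
\[
N(p)=fI+D(f^{-1}\nabla p)=fI+f^{-1}D^2p+\nabla p\otimes\nabla(f^{-1}),
\]
which is $f$ times the matrix in \eqref{convex}. After multiplication by $-J$, equation \eqref{mom} reads
\begin{equation}\label{momN}
f^{-1}\nabla\partial_tp+N(p)\bu=J\nabla p .
\end{equation}
At a fixed time, \eqref{momN} and \eqref{div} form a linear elliptic system for $(\partial_tp,\bu)$. For $p\in C^{k+2,\alpha}$ it gives $\partial_tp\in C^{k+1,\alpha}$ and $\bu\in C^{k,\alpha}$. So an iteration that integrates $\partial_tp$ in time loses a derivative, as observed in \cite{CCF}. But $\bu$ is exactly as regular as $\log\det N(p)$, and this is what is needed to transport that quantity by $\bu$.

Section \ref{sec:pv} derives the transport equation. Section \ref{sec:inv} expresses its coefficients through the unknown, and Section \ref{sec:exist} solves it, which proves existence for SG. Section \ref{sec:SW} treats shallow water, and Section \ref{sec:uniq} proves uniqueness for both systems. Proposition \ref{prop:sharp} is proved in the Appendix.

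\section{Equation for the potential vorticity}\label{sec:pv}

If $N\ge\lambda I$ with $\lambda>0$, then $\det N>0$ and $N^{-1}\ge\lambda|N|^{-2}I$. For $N=N(p)>0$ put
\begin{align*}
L_pq&=\tr\big[N^{-1}D(f^{-1}\nabla q)\big],\\
R(p,\bu)&=\tr\big[N^{-1}\big(JD^2p+(\bu\cdot\nabla f)I-\bu\otimes\nabla f\big)\big].
\end{align*}
The operator $L_p$ is the linearization of $p\mapsto\log\det N(p)$. It is elliptic and has no zero order term. Note that $R$ contains no derivatives of $\bu$, at most two of $p$, and at most one of $f$.

\begin{lem}\label{lem:id}
Let $f\in C^2$, $p\in C^3$, $q\in C^2$ and $\bu\in C^1$. Suppose that $N=N(p)>0$ and $f^{-1}\nabla q+N\bu=J\nabla p$. Then
\begin{equation}\label{id}
L_pq+\bu\cdot\nabla\log\det N+\nabla\cdot\bu=R(p,\bu).
\end{equation}
\end{lem}

\begin{proof}
Since $N-fI$ is a Jacobian matrix, $\partial_jN_{il}=\partial_lN_{ij}+\delta_{il}\partial_jf-\delta_{ij}\partial_lf$. Differentiating the assumed equation therefore gives
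\begin{equation}\label{matrix}
D(f^{-1}\nabla q)+(\bu\cdot\nabla)N+N\,D\bu=JD^2p+(\bu\cdot\nabla f)I-\bu\otimes\nabla f .
\end{equation}
Multiply by $N^{-1}$ on the left and take the trace.
\end{proof}

For a solution of SG we may take $q=\partial_tp$. Then \eqref{id} says that $\rho=\log\det N(p)$ satisfies $\partial_t\rho+\bu\cdot\nabla\rho=R(p,\bu)$. We shall solve this equation first, and use \eqref{id} afterwards to return to SG.

\section{Recovering the pressure and the velocity}\label{sec:inv}

In Sections \ref{sec:inv} and \ref{sec:exist} we assume the hypotheses of Theorem \ref{thm:SG}. Unless stated otherwise, constants depend only on the quantities listed there.

We use the following classical facts \cite[Chapters 6 and 8]{GT}. Let $j\ge0$, let the coefficients $a,b,c$ and the field $F$ belong to $C^{j,\alpha}$, and let $a\ge\lambda I$ with $\lambda>0$.
\begin{itemize}
\item[(S1)] If $w\in H^1$ solves $\nabla\cdot(a\nabla w)+cw=\nabla\cdot F$, then $w\in C^{j+1,\alpha}$ and $\|w\|_{j+1,\alpha}\le C(\|F\|_{j,\alpha}+\|w\|_{L^2})$.
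\item[(S2)] Let $Lw=\tr(aD^2w)+b\cdot\nabla w+cw$. If $w\in C^2$ and $Lw\in C^{j,\alpha}$, then $w\in C^{j+2,\alpha}$ and $\|w\|_{j+2,\alpha}\le C(\|Lw\|_{j,\alpha}+\|w\|_{L^\infty})$. The operator $L:C^{2,\alpha}\to C^{0,\alpha}$ is Fredholm of index zero.
\end{itemize}
In both, $C$ depends only on $j$, $\alpha$, $\lambda$ and the $C^{j,\alpha}$ norms of the coefficients.

The first lemma produces the velocity. The case $\sigma=1$ is for shallow water.

\begin{lem}\label{lem:lin}
Let $0\le j\le k$ and $\sigma\in\{0,1\}$. Let the matrix $A\ge\lambda I$, $\lambda>0$, and the vector field $\bg$ belong to $C^{j,\alpha}$. Then the system
\begin{equation}\label{lin}
f^{-1}\nabla q+A\bz=\bg,\qquad \sigma q+\nabla\cdot\bz=0,\qquad\int_{\bT^2}q\,dx=0
\end{equation}
has a unique weak solution $(q,\bz)\in C^{j+1,\alpha}\times C^{j,\alpha}$. For fixed $\lambda$, the map $(A,\bg)\mapsto(q,\bz)$ is bounded and Lipschitz on bounded sets, in these norms.
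\end{lem}

\begin{proof}
Eliminating $\bz$ gives $\nabla\cdot(f^{-1}A^{-1}\nabla q)-\sigma q=\nabla\cdot(A^{-1}\bg)$. By the Lax--Milgram theorem this has a unique solution of mean zero in $H^1$, with $\|q\|_{H^1}\le C\|\bg\|_{L^2}$. By (S1), $\|q\|_{j+1,\alpha}+\|\bz\|_{j,\alpha}\le C\|\bg\|_{j,\alpha}$, where $C$ depends on $\lambda$ and $\|A\|_{j,\alpha}$. The difference of two solutions solves \eqref{lin} with matrix $A_1$ and right side $\bg_1-\bg_2-(A_1-A_2)\bz_2$, which gives the Lipschitz bound.
\end{proof}

To recover the pressure, consider the open set $\cO=\{p\in C^{2,\alpha}:N(p)>0\}$ and the map
\[
\Phi:\cO\to C^{0,\alpha},\qquad\Phi(p)=\log\det N(p)+\int_{\bT^2}p\,dx .
\]
The integral is added to make $\Phi$ locally invertible. Since $N$ is affine in $p$ and $C^{0,\alpha}$ is a Banach algebra, $\Phi$ is smooth, and $\Phi'(p)q=L_pq+\int q$. Let $\rho_0=\Phi(p_0)$, so that $\|\rho_0\|_{k,\alpha}\le C$. Let $\lambda=\frac12c_0\min f$, so that $N(p_0)\ge2\lambda I$.

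\begin{lem}\label{lem:inv}
\textup{(i)} For $p\in\cO$, the operator $\Phi'(p)$ is injective on $C^2$ and is an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$.

\textup{(ii)} There are $r>0$ and a map $P$ from the ball $B=\{\rho:\|\rho-\rho_0\|_{0,\alpha}\le r\}$ to $\cO$ such that $P(\rho_0)=p_0$ and, for $\rho,\tilde\rho\in B$,
\[
\Phi(P(\rho))=\rho,\qquad N(P(\rho))\ge\lambda I,\qquad\|P(\rho)-P(\tilde\rho)\|_{2,\alpha}\le C\|\rho-\tilde\rho\|_{0,\alpha}.
\]

\textup{(iii)} If $\rho\in B$ and $\|\rho\|_{k,\alpha}\le M$, then $\|P(\rho)\|_{k+2,\alpha}\le C(M)$.
\end{lem}

\begin{proof}
(i) Suppose $L_pq=-\int q$. The left side is nonpositive at a maximum of $q$ and nonnegative at a minimum, so $\int q=0$ and $L_pq=0$. By the strong maximum principle $q$ is constant, hence zero. As a rank one perturbation of $L_p$, the operator $\Phi'(p)$ has index zero, so it is an isomorphism.

(ii) The set $\{p:\|p\|_{3,\alpha}\le\|p_0\|_{k+2,\alpha},\ N(p)\ge2\lambda I\}$ is a compact subset of $\cO$ containing $p_0$, because we use the norms $\|w\|_{j,\alpha}=\sum_{|\gamma|\le j}\|D^\gamma w\|_{0,\alpha}$, which increase with $j$. So (i) gives $\|\Phi'(p_0)^{-1}\|\le C$. On a ball of radius $1/C$ about $p_0$ in $C^{2,\alpha}$ we have $N(p)\ge\lambda I$, and hence $\|\Phi''(p)\|\le C$. The inverse function theorem now gives $P$, with radius and Lipschitz constant controlled by these bounds.

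(iii) Let $p=P(\rho)$ and $N=N(p)$. By (ii), $\|p\|_{2,\alpha}\le C$. For $y\in\bR^2\setminus\{0\}$ write $\delta_yw=(w(\cdot+y)-w)/|y|$. Then
\[
\delta_y\rho=\tr(a_y\,\delta_yN),\qquad a_y=\int_0^1\big(sN(\cdot+y)+(1-s)N\big)^{-1}ds .
\]
The matrices $a_y$ are uniformly positive. Both they and $\delta_yN-f^{-1}D^2\delta_yp$ are bounded in $C^{0,\alpha}$, as $f,p\in C^{2,\alpha}$. By (S2), $\delta_yp$ is bounded in $C^{2,\alpha}$, so $\|p\|_{3,\alpha}\le C(M)$. Letting $y\to0$ along the $l$-th axis, we get
\[
\tr(f^{-1}N^{-1}D^2\partial_lp)=\partial_l\rho-\tr\big[N^{-1}(\partial_lN-f^{-1}D^2\partial_lp)\big].
\]
The last term contains at most two derivatives of $p$ and of $f$. If $p$ is bounded in $C^{j+2,\alpha}$ with $j\le k-1$, then the coefficients and the right side are bounded in $C^{j,\alpha}$, and (S2) bounds $p$ in $C^{j+3,\alpha}$. Induction on $j$ proves (iii).
\end{proof}

Let $B_M=\{\rho\in B:\|\rho\|_{k,\alpha}\le M\}$. For $\rho\in B_M$, put $p=P(\rho)$, let $(q,\bu)$ be the solution of
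\begin{equation}\label{qu}
f^{-1}\nabla q+N(p)\bu=J\nabla p,\qquad\nabla\cdot\bu=0,\qquad\int_{\bT^2}q\,dx=0,
\end{equation}
and put $R=R(p,\bu)$. We write $\bu[\rho]$ and $R[\rho]$ to show the dependence on $\rho$. Lemma \ref{lem:inv}, Lemma \ref{lem:lin} with $j=k$ and $j=0$, and the formula for $R$ give
\begin{align}
&\|p\|_{k+2,\alpha}+\|q\|_{k+1,\alpha}+\|\bu\|_{k,\alpha}+\|R\|_{k,\alpha}\le K,\label{bound}\\
&\|\bu[\rho]-\bu[\tilde\rho]\|_{0,\alpha}+\|R[\rho]-R[\tilde\rho]\|_{0,\alpha}\le K\|\rho-\tilde\rho\|_{0,\alpha}\label{lip}
\end{align}
on $B_M$, with $K=K(M)$. Since $k\ge1$, Lemma \ref{lem:id} applies. As $\int q=0$, $\nabla\cdot\bu=0$ and $\nabla\rho=\nabla\log\det N(p)$, it becomes
\begin{equation}\label{key}
\Phi'(p)q=R[\rho]-\bu[\rho]\cdot\nabla\rho .
\end{equation}

\section{Construction of the solution}\label{sec:exist}

\subsection{Solving the transport equation}
We recall the standard H\"older estimate for linear transport. Let $\bu\in C([0,T];C^1)$ satisfy $T\sup_t\|\bu(t)\|_{k,\alpha}\le1$, and let $X_{s,t}$ be its flow from time $t$ to time $s$. Differentiating the ODE and using Gronwall's inequality bounds $\|DX_{s,t}\|_{k-1,\alpha}$ in terms of $k$ and $\alpha$. A $C^1$ solution of $\partial_t\theta+\bu\cdot\nabla\theta=g$ is given by
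\[
\theta(t)=\theta(0)\circ X_{0,t}+\int_0^tg(s)\circ X_{s,t}\,ds .
\]
Conversely, this formula defines a $C^1$ solution if $\theta(0)\in C^1$ and $g\in C([0,T];C^1)$. By the chain rule there is $C_*=C_*(k,\alpha)\ge1$ such that
\begin{equation}\label{transport}
\|\theta(t)\|_{j,\alpha}\le C_*\Big(\|\theta(0)\|_{j,\alpha}+T\sup_s\|g(s)\|_{j,\alpha}\Big),\qquad0\le j\le k .
\end{equation}
Fix $M=C_*(\|\rho_0\|_{k,\alpha}+1)$ and $K=K(M)$.

\begin{prop}\label{prop:fix}
There are $T_0>0$ and $\rho\in C^1([0,T_0]\times\bT^2)$, Lipschitz in $t$ with values in $C^{0,\alpha}$, such that $\rho(t)\in B_M$ for all $t$ and
\begin{equation}\label{active}
\partial_t\rho+\bu[\rho]\cdot\nabla\rho=R[\rho],\qquad\rho(0)=\rho_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $T\le1/K$. The set $B_M$ contains $\rho_0$ and is closed in $C^{0,\alpha}$ by the Arzel\`a--Ascoli theorem. So $\mathcal X=C([0,T];B_M)$ is complete for the distance $d(\rho_1,\rho_2)=\sup_t\|\rho_1(t)-\rho_2(t)\|_{0,\alpha}$. For $\rho\in\mathcal X$, the functions $\bu[\rho]$ and $R[\rho]$ lie in $C([0,T];C^1)$ by \eqref{bound}, \eqref{lip} and interpolation. Let $\hat\rho$ be the $C^1$ solution of
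\[
\partial_t\hat\rho+\bu[\rho]\cdot\nabla\hat\rho=R[\rho],\qquad\hat\rho(0)=\rho_0 .
\]
By \eqref{transport} with $j=k$, we have $\|\hat\rho(t)\|_{k,\alpha}\le C_*(\|\rho_0\|_{k,\alpha}+TK)\le M$. Since $k\ge1$, the equation then gives $\|\partial_t\hat\rho\|_{0,\alpha}\le C$. Thus $\hat\rho$ is Lipschitz in $t$ with values in $C^{0,\alpha}$, and $\hat\rho\in\mathcal X$ if $CT\le r$.

For $\rho_1,\rho_2\in\mathcal X$, the difference $\theta=\hat\rho_1-\hat\rho_2$ vanishes at $t=0$ and solves
\[
\partial_t\theta+\bu[\rho_1]\cdot\nabla\theta=R[\rho_1]-R[\rho_2]-(\bu[\rho_1]-\bu[\rho_2])\cdot\nabla\hat\rho_2 .
\]
By \eqref{lip} and \eqref{transport} with $j=0$, we get $d(\hat\rho_1,\hat\rho_2)\le CT\,d(\rho_1,\rho_2)$. So $\rho\mapsto\hat\rho$ is a contraction for a small $T=T_0$ with the required dependence. Its fixed point solves \eqref{active}.
\end{proof}

\subsection{Return to the SG system}\label{sec:return}
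Let $p(t)=P(\rho(t))$, and define $q(t)$ and $\bu(t)$ by \eqref{qu}. Then $p(0)=p_0$ and $N(p)\ge\lambda I$. We claim that $\partial_tp=q$. By \eqref{key} and \eqref{active},
\[
\Phi'(p)q=\partial_t\rho .
\]
Fix $t$. By Lemma \ref{lem:inv}(ii), the quotients $(p(t+\tau)-p(t))/\tau$ are bounded in $C^{2,\alpha}$, hence precompact in $C^2$. Let $\dot p$ be any limit point as $\tau\to0$. Taking difference quotients in $\Phi(p)=\rho$ at each $x$ gives $\Phi'(p)\dot p=\partial_t\rho$. By Lemma \ref{lem:inv}(i), $\dot p=q$. So the quotients converge to $q$ in $C^2$, which proves the claim.

Now \eqref{qu} is exactly \eqref{momN}, \eqref{div}. It also shows that $\int p$ is constant in time, so \eqref{convex} holds.

\subsection{Higher time derivatives}\label{sec:time}
We show by induction on $m=0,\dots,k$ that
\begin{equation}\label{Hm}
\begin{aligned}
&\partial_t^ip\in L^\infty(0,T_0;C^{k+2-i,\alpha})&&\text{for }i\le m+1,\\
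&\partial_t^i\bu\in L^\infty(0,T_0;C^{k-i,\alpha})&&\text{for }i\le m.
\end{aligned}
\end{equation}
For $m=0$ this is \eqref{bound}. Assume \eqref{Hm} for some $m<k$, and differentiate \eqref{qu} $m$ times in $t$. The pair $(\partial_t^{m+1}p,\partial_t^m\bu)$ solves \eqref{lin} with $\sigma=0$, $A=N=N(p)$ and
\[
\bg=J\nabla\partial_t^mp-\sum_{i=1}^m\binom mi(\partial_t^iN)\,\partial_t^{m-i}\bu .
\]
By \eqref{Hm}, both $A$ and $\bg$ are Lipschitz in $t$ with values in $C^{k-m-1,\alpha}$. By Lemma \ref{lem:lin}, the pair is Lipschitz in $t$ with values in $C^{k-m,\alpha}\times C^{k-m-1,\alpha}$. This is \eqref{Hm} for $m+1$. The case $m=k$ gives \eqref{reg}, and the existence part of Theorem \ref{thm:SG} is proved.

\section{The shallow water system}\label{sec:SW}

For existence in Theorem \ref{thm:SW} we take
\[
\cO=\{h\in C^{2,\alpha}:h>0,\ N(h)>0\},\qquad\Phi(h)=\log\det N(h)-\log h .
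\]
Then $\Phi'(h)q=L_hq-q/h$. This is negative at a positive maximum of $q$ and positive at a negative minimum, so Lemma \ref{lem:inv}(i) holds. Part (ii) follows as before, on adding the condition $h\ge c_1$ to the compact set, and we can arrange that $P(\rho)\ge c_1/2$. In the proof of (iii), replace $\rho$ by $\rho+\log h$; the new term contributes only first derivatives of $h$ to the right side.

For $\rho\in B_M$ and $h=P(\rho)$, replace \eqref{qu} by
\[
f^{-1}\nabla q+N(h)\bu=J\nabla h,\qquad q+\nabla\cdot(h\bu)=0,\qquad\int_{\bT^2}q\,dx=0 .
\]
This is \eqref{lin} with $\sigma=1$, $A=h^{-1}N(h)$ and $\bz=h\bu$, so \eqref{bound} and \eqref{lip} hold. Substituting $\nabla\cdot\bu=-q/h-\bu\cdot\nabla\log h$ in \eqref{id} gives \eqref{key} for the new $\Phi$.

The estimate \eqref{transport} does not require $\nabla\cdot\bu=0$. Hence Proposition \ref{prop:fix} and Section \ref{sec:return} apply unchanged and give $\partial_th=q$. Thus $(h,\bu)$ solves the shallow water system, with $N(h)>0$, $h>0$ and $\int h=1$. Section \ref{sec:time}, with $\sigma=1$ and with $A,\bz$ in place of $N,\bu$, gives \eqref{reg}.

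\section{Uniqueness of solutions}\label{sec:uniq}

Here we need only $f\in C^2$. We write $\|\cdot\|$ for the $L^2$ norm, and constants may depend on the two solutions being compared.

\subsection{The incompressible case}
Let $(p_1,\bu_1)$ and $(p_2,\bu_2)$ be solutions in the uniqueness class of Theorem \ref{thm:SG}, with the same initial data. Each $p_i$ is Lipschitz in $t$ with values in $C^2$. So $N(p_i)$ is continuous on $[0,T]\times\bT^2$, and therefore uniformly positive. Solving \eqref{momN} for $\bu_i$ shows that $\bu_i\in L^\infty(0,T;C^1)$. Put
\[
\phi=p_1-p_2,\qquad\bv=\bu_1-\bu_2,\qquad\psi=\partial_t\phi+\bu_2\cdot\nabla\phi .
\]
Then
\begin{equation}\label{gradpsi}
\nabla\psi=(\partial_t+\bu_2\cdot\nabla)\nabla\phi+(D\bu_2)^T\nabla\phi .
\end{equation}
Subtract the two equations \eqref{momN} and multiply by $f$. By \eqref{gradpsi}, the second derivatives of $\phi$ are absorbed in a gradient:
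\begin{equation}\label{diff}
\nabla\psi+fN(p_1)\bv=E\nabla\phi,\qquad E=fJ+(\bu_2\cdot\nabla\log f)I+(D\bu_2)^T .
\end{equation}
The matrix $E$ is bounded. Multiply \eqref{diff} by $\bv$ and integrate. Since $\nabla\cdot\bv=0$, the first term drops out, and for a.e.\ $t$
\begin{equation}\label{vest}
\|\bv\|\le C\|\nabla\phi\| .
\end{equation}
Then \eqref{diff} gives $\|\nabla\psi\|\le C\|\nabla\phi\|$. Multiplying \eqref{gradpsi} by $\nabla\phi$ and integrating by parts, we obtain
\[
\frac{d}{dt}\|\nabla\phi\|^2\le2\|\nabla\psi\|\,\|\nabla\phi\|+C\|D\bu_2\|_{L^\infty}\|\nabla\phi\|^2\le C\|\nabla\phi\|^2 .
\]
By Gronwall's inequality $\nabla\phi=0$. As $\phi$ has mean zero, $p_1=p_2$, and $\bu_1=\bu_2$ by \eqref{vest}.

\subsection{The shallow water case}
With $\phi=h_1-h_2$, only the proof of \eqref{vest} changes. By \eqref{mass}, $\nabla\cdot(h_1\bv)=-\psi-\phi\,\nabla\cdot\bu_2$. Multiplying \eqref{diff} by $h_1\bv$ and integrating gives
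\[
\|\psi\|^2+\int_{\bT^2}fh_1\,N(h_1)\bv\cdot\bv\,dx=\int_{\bT^2}\big(h_1E\nabla\phi\cdot\bv-\psi\phi\,\nabla\cdot\bu_2\big)\,dx .
\]
The depth $h_1$ is bounded below by a positive constant, and $\|\phi\|\le C\|\nabla\phi\|$ because $\phi$ has mean zero. So Young's inequality gives \eqref{vest}. This completes the proofs of Theorems \ref{thm:SG} and \ref{thm:SW}.

\section{Appendix: regularity of the Coriolis parameter}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take
\[
f=f(x_1)=2+\sum_{n\ge1}n\,2^{-n(k+1+\alpha)}\cos(2^{n+1}\pi x_1),\qquad p_0=p_0(x_2)=\eps\sin2\pi x_2 .
\]
The series converges in $C^{k+1,\beta}$ for each $\beta<\alpha$, and $f\ge1$. For small $\eps>0$, condition \eqref{convex0} holds and $1+p_0>0$.

The function $f$ is of class $C^{k+1,\alpha}$ on no interval. Otherwise it would be so everywhere, since the tail $\sum_{n\ge m}$ has period $2^{-m}$ and the remaining terms are smooth. Its Fourier coefficient at frequency $2^n$ would then be $O(2^{-n(k+1+\alpha)})$, which is false.

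Suppose that a solution satisfies \eqref{reg}. Then $p(t)\to p_0$ in $C^2$ as $t\to0$. By the Arzel\`a--Ascoli theorem, along suitable times tending to zero, $(\partial_tp,\bu)$ converges in $C^1$ to a pair $(q,\bu)\in C^{k+1,\alpha}\times C^{k,\alpha}$. Write this limit velocity as $(u_1,u_2)$. In the limit, \eqref{momN} multiplied by $f$ becomes
\[
\partial_1q+f^2u_1=-fp_0',\qquad\partial_2q+(f^2+p_0'')u_2=p_0'\,u_1f'/f .
\]
The left side of the second equation is in $C^{k,\alpha}$. Hence $f'$ is of class $C^{k,\alpha}$ near any point where $p_0'u_1\ne0$. There is no such point, and $p_0'\neq0$ on a dense set, so $u_1\equiv0$. Integrating the first equation in $x_1$ over a period now gives $p_0'(x_2)\int_0^1f\,dx_1=0$ for all $x_2$, a contradiction. Only \eqref{momN} was used, so the argument also covers the shallow water system with $h_0=1+p_0$.
\end{proof}

\begin{thebibliography}{99}

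\bibitem{ACDF} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case}, Comm. Partial Differential Equations 37 (2012), 2209--2227.

\bibitem{BB} J.-D. Benamou and Y. Brenier, \emph{Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem}, SIAM J. Appl. Math. 58 (1998), 1450--1461.

\bibitem{COV} M. \c{C}al\i k, M. Oliver and S. Vasylkevych, \emph{Global well-posedness for the generalized large-scale semigeostrophic equations}, Arch. Ration. Mech. Anal. 207 (2013), 969--990.

\bibitem{CCF} J. Cheng, M. Cullen and M. Feldman, \emph{Semi-geostrophic system with variable Coriolis parameter}, arXiv:1608.05818. Published as \emph{Classical solutions to semi-geostrophic system with variable Coriolis parameter}, Arch. Ration. Mech. Anal. 227 (2018), 215--272. Our references to statements and sections are to the arXiv version.

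\bibitem{CDRS} M. J. P. Cullen, R. J. Douglas, I. Roulstone and M. J. Sewell, \emph{Generalized semi-geostrophic theory on a sphere}, J. Fluid Mech. 531 (2005), 123--157.

\bibitem{CG} M. Cullen and W. Gangbo, \emph{A variational approach for the 2-dimensional semi-geostrophic shallow water equations}, Arch. Ration. Mech. Anal. 156 (2001), 241--273.

\bibitem{CP} M. J. P. Cullen and R. J. Purser, \emph{An extended Lagrangian theory of semi-geostrophic frontogenesis}, J. Atmos. Sci. 41 (1984), 1477--1497.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Loeper} G. Loeper, \emph{A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system}, SIAM J. Math. Anal. 38 (2006), 795--823.

\bibitem{Silini} L. Silini, \emph{Local existence of smooth solutions for the semigeostrophic equations on curved domains}, SIAM J. Math. Anal. 55 (2023); arXiv:2206.06191.

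\bibitem{Wilk} M. Wilkinson, \emph{Local-in-time physical solutions of the incompressible semi-geostrophic equations in Eulerian coordinates}, arXiv:1807.01006.

\end{thebibliography}

\end{document}
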